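\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}

\begin{document}
\title[Coble surfaces of $K3$ type]{Coble surfaces of $K3$ type with finite automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Coble surfaces with finite automorphism group in characteristic $p\ne2$, assuming only that the anti-bicanonical system has a reduced member. The case of a smooth member is due to Kond\=o. We also determine the surfaces whose automorphism group is infinite although all their genus one fibrations are extremal.
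\end{abstract}
\maketitle

\section{Introduction}

Throughout, the ground field is algebraically closed of characteristic $p\geq0$, $p\ne2$. Following Dolgachev and Zhang \cite{DZ}, a \emph{Coble surface} is a smooth projective rational surface $S$ with $|-K_S|=\emptyset$ and $|-2K_S|\ne\emptyset$. It is \emph{of $K3$ type} if $|-2K_S|$ has a reduced member $D$, and \emph{terminal} if $D$ is smooth. A reduced $D$ has only nodes, its components are smooth rational curves, and its dual graph is a forest. Blowing up the nodes gives a terminal Coble surface $Y$. We write $n$ for the number of components of $D$.

We begin with what is known. Enriques surfaces with finite automorphism group were classified by Nikulin \cite{N2}, Kond\=o \cite{K1}, Martin \cite{Ma} and Katsura, Kond\=o and Martin \cite{KKM}. By their work, the group is finite exactly when every genus one fibration is extremal. Terminal Coble surfaces were treated by Kond\=o \cite{K2} for $p\neq2$ and by Katsura and Kond\=o \cite{KK} for $p=2$. Kond\=o's theorem says that for $p\ne2$ there are exactly nine terminal Coble surfaces with finite automorphism group, those of Table \ref{old}. The root system $R$ in the table is defined in Section \ref{sec3}.

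\begin{table}[htb]
\centering\small
\begin{tabular}{l|ccccccccc}
\hline
Type & I & I & II & V & VI & VI & VII & MI & MII\\
\hline\hline
$p$ & any & any & any & 3 & 5 & 3 & 5 & 3 & 3\\
$n$ & 1 & 2 & 1 & 2 & 1 & 5 & 1 & 2 & 8\\
$R$ & $E_8+A_1$ & $E_8$ & $D_9$ & $E_7+A_2$ & $E_6+A_4$ & $E_6$ & $A_9+A_1$ & $2A_5$ & $2A_2$\\
\hline
\end{tabular}
\caption{Terminal Coble surfaces with finite automorphism group}\label{old}
\end{table}

When $D$ is singular, $\Aut(S)$ can be finite while $\Aut(Y)$ is infinite, so the problem does not reduce to this table. The purpose of this paper is to remove the assumption that $D$ is smooth. The answer uses three constructions.

(a) Let $H$ be a Halphen surface of index $2$ with a non-multiple fiber of type $\I_n$, and blow up a non-empty set of nodes of this fiber. The cycle of components falls into arcs. For $n=9$ we number the components $\Theta_0,\dots,\Theta_8$ cyclically so that $\sum i\Theta_i\in3\Pic(H)$. This numbering is unique up to $i\mapsto\pm i+3k$. We record a set of nodes by listing all arcs but one. Thus $[2][34]$ has the arcs $\Theta_2$, $\Theta_3+\Theta_4$ and the rest. For $n=9$ the surfaces $H$ depend on one parameter. We call $H$ \emph{special} if the blow-up of all nine nodes contains a $(-2)$-curve. Special surfaces exist in every characteristic $p\neq 2$, and they are finite in number.

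(b) Let $Z=\{z_1,\dots,z_4\}\subset\PP^1$ and $\Omega\subset Z\times Z$. Let $Q(Z,\Omega)$ be the blow-up of $\PP^1\times\PP^1$ at $\Omega$, and $D$ the proper transform of the eight lines through $Z\times Z$.

(c) The ten lines on the quintic del Pezzo surface $\overline M_{0,5}$ meet in fifteen points $\{ij|kl\}$. These form five \emph{triples}, according to the missing index. Let $P(\Omega)$ be the blow-up at a set $\Omega$ of these points, and $D$ the proper transform of the lines.

A connected component of $D$ is a \emph{star} if it consists of one curve and three others meeting it. A single curve counts as a chain. We write $2\I_j$ for a multiple fiber of type $\I_j$.

\begin{theorem}\label{main}
Let $S$ be a Coble surface of $K3$ type and $D\in|-2K_S|$ a reduced member. Then $\Aut(S)$ is finite if and only if one of the following holds.
\begin{enumerate}
\item Some connected component of $D$ is neither a chain nor a star.
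\item $p\ne3$ and $S$ is the blow-up of the singular point of the fiber $\IV$ on a Halphen surface of index $2$ with singular fibers $\IV,\IV^*$; or $p=3$ and a star of $D$ is the support of a fiber of a quasi-elliptic fibration.
\item $D$ is a disjoint union of chains and $Y$ is in Table {\rm\ref{old}}.
\item $D$ is a disjoint union of chains and $S$ is in Table {\rm\ref{new}}.
\end{enumerate}
Each of Nos.\ $1,2,3$ in Table {\rm\ref{new}} is a single surface.
\end{theorem}

\begin{table}[htb]
\centering\small
\begin{tabular}{cccp{11.3cm}}
\hline
No. & $p$ & $n$ & $S$\\
\hline\hline
1 & any & 3 & (a) with one node; the reducible fibers of $H$ are $\I_3,\ 2\I_6,\ \I_2$ (with $\III$ in place of $\I_2$ if $p=3$)\\ \hline
2 & any & 4 & (a) with one node; the reducible fibers of $H$ are $\I_4,\ 2\I_4,\ \I_2,\ \I_2$\\ \hline
3 & 5 & 6 & (a) with one node; the reducible fibers of $H$ are $\I_6,\ 2\I_3,\ \I_2$\\ \hline
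4 & any & 8 & $Q(Z,\Omega)$; $Z$ is arbitrary, and $\Omega$ omits exactly the points $(z_i,z_i)$, $1\le i\le4$, and $(z_{i+1},z_i)$, $1\le i\le3$\\ \hline
5 & $\ne3$ & 8 & $Q(Z,\Omega)$; $Z$ is equianharmonic, and $\Omega$ contains the graphs of at most two odd permutations of $Z$, which meet if there are two\\ \hline
6 & any & 9 & (a) with one node; $H$ is arbitrary\\ \hline
7 & any & 9 & (a) with $H$ special and arcs $[2]$, $[34]$, $[234]$, $[012]$, $[2][34]$, $[1][23]$ or $[234][567]$\\ \hline
8 & any & 10 & $P(\Omega)$; $\Omega$ contains at most one of the five triples\\ \hline
\end{tabular}
\caption{The new surfaces for which $D$ is a union of chains}\label{new}
\end{table}

In contrast with Table \ref{old}, there are one-parameter families (Nos.\ 4 and 6), and there are surfaces with $n=3,4,6,9,10$. If $D$ is a union of chains, then $S$ is the minimal resolution of a rational log Enriques surface of index $2$ without rational double points, so these are classified as well. Over $\mathbf C$, by Totaro \cite[Corollary 5.1]{To}, Theorem \ref{main} also lists the Coble surfaces of $K3$ type with finitely generated Cox ring. One such surface was given by Laface and Testa \cite{LT}.

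The criterion known for Enriques surfaces fails here, and we find all exceptions.

\begin{theorem}\label{crit}
A Coble surface of $K3$ type has infinite automorphism group and only extremal genus one fibrations if and only if it arises from construction {\rm(a)} with $n=9$, where either $H$ is not special and the arcs are $[34]$, or $H$ is special and the arcs are $[012][345]$.
\end{theorem}

We do not treat $p=2$, and we do not compute the finite groups. Nor do we treat Coble surfaces all of whose anti-bicanonical divisors are non-reduced. Those with finite automorphism group have unbounded Picard number (Remark \ref{nonred}).

The proof goes as follows. In the main case $\Aut(S)$ acts on a face of the nef cone of $Y$. That cone is determined by a finite root system $A_{n-1}+R$ in a quadratic space over $\mathbf F_2$. For Enriques surfaces this description goes back to Nikulin \cite{N2}, and Brandhorst and Gonz\'alez-Alonso \cite{BG} use it to read off the fibers of elliptic fibrations. For $n\le7$ we determine $R$ by testing the fibrations attached to pairs of orthogonal roots. To decide whether a face is polyhedral, we cut it into faces of Kond\=o's polytopes and pass from one piece to the next, as in the work of Brink and Howlett \cite{BH} and Borcherds \cite{Bo} on faces of Coxeter chambers. The covering $K3$ surfaces of Nos.\ 4, 5 and 8 were studied by Keum and Kond\=o \cite{KeK} and Vinberg \cite{V}.

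Section \ref{sec2} collects known results. Section \ref{sec3} reduces the problem to unions of chains and sets up the root system. Section \ref{sec4} gives the examples with $n=3,4,6$, and Section \ref{sec5} determines the possible root systems for small $n$. Section \ref{sec6} treats $n=8,9,10$. Section \ref{sec7} proves uniqueness and completes the proofs.

\section{Preliminaries}\label{sec2}

Root lattices are negative definite, a \emph{root} is a vector of square $-2$, and its \emph{mirror} is its orthogonal hyperplane. We write $+$ for orthogonal sums of root systems, with $D_2=2A_1$, $D_3=A_3$ and $D_1=A_0=A_{-1}=0$. Two roots that are congruent modulo $2$ have product $\equiv2\bmod 4$. In a definite lattice they are therefore equal up to sign.

For an even lattice $M$, the space $M/2M$ has the quadratic form $q(x)=x^2/2 \bmod 2$. A vector is \emph{singular} if $q(x)=0$. The non-singular vectors of $E_8/2E_8$ are the classes of the roots. Put $E_{10}=U\oplus E_8$. The map ${\rm O}(E_{10})\to{\rm O}(E_{10}/2E_{10})$ is surjective. A primitive sublattice $A_l\subset E_{10}$ with $l\le7$ lies in the summand $E_8$ of some such decomposition \cite[Theorem 1.14.4]{N1}. For $l\le6$ primitivity is automatic.

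A genus one fibration is \emph{extremal} if its Jacobian has finite Mordell--Weil group. The following is read from the classification in \cite{MP,La}; see \cite[\S2]{K2}.

\begin{proposition}\label{ext}
The reducible fibers of an extremal rational genus one fibration form one of the root systems
\begin{gather*}
E_8,\ D_8,\ A_8,\ E_7+A_1,\ A_7+A_1,\ E_6+A_2,\ D_5+A_3,\ 2D_4,\ 2A_4,\\
D_6+2A_1,\ A_5+A_2+A_1,\ 2A_3+2A_1,\ 4A_2 .
\end{gather*}
If there is a fiber $\III$, the system is $E_7+A_1$ or $A_5+A_2+A_1$. If there is a fiber $\IV$, then either $p\ne3$ and the singular fibers are $\IV,\IV^*$, or $p=3$ and the fibration is quasi-elliptic, with system $E_6+A_2$ or $4A_2$. Quasi-elliptic fibrations are always extremal. The Jacobian surfaces with systems $A_5+A_2+A_1$ and $2A_3+2A_1$ are unique.
\end{proposition}

Let $Y$ be a terminal Coble surface with anti-bicanonical curve $B_1+\dots+B_n$. Then $B_i^2=-4$ and $n\le10$. The double cover $\pi:X\to Y$ branched along this curve is a $K3$ surface. Let $\sigma$ be the covering involution, and write $\pi^*B_i=2\tilde B_i$. Put $J=\sum\ZZ\cdot\frac12B_i$. The \emph{Coble--Mukai lattice} $L$ is the orthogonal complement of $J$ in $\Pic(Y)+J$. It has signature $(1,9)$, and $\Aut(Y)\to{\rm O}(L)$ has finite kernel.

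The \emph{simple roots} of $Y$ are the $(-2)$-curves and the \emph{$(-1)$-roots} $2e+\frac12(B_i+B_j)$, where $e$ is a $(-1)$-curve meeting $B_i$ and $B_j$, $i\neq j$. Let $W$ be the group generated by their reflections and $\Phi$ the union of their $W$-orbits. We use the following facts from \cite[Chapter 9]{DK} and \cite[\S3]{K2}.

\begin{proposition}\label{term}
{\rm(1)} The cone $\cC$ of nef classes in $L\otimes\mathbf R$ is the chamber of $W$ bounded by the simple roots.

{\rm(2)} Genus one fibrations on $Y$ correspond to primitive isotropic vectors $f\in\cC\cap L$, the fiber class being $2f$. The relatively minimal model $H$ is a Halphen surface of index $1$ or $2$. The surface $Y$ is obtained by blowing up the singular points, including infinitely near ones, of two reduced fibers if the index is $1$, and of one non-multiple reduced fiber if it is $2$.

{\rm(3)} The simple roots orthogonal to $f$ form one extended Dynkin diagram for each reducible fiber of $H$, of the same type. Its null vector is $f$ for a multiple fiber, which has type $\I_j$, and for a blown-up fiber $\III$ or $\IV$. Otherwise it is $2f$.
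\end{proposition}

A blown-up fiber $\I_a$ contains $a$ of the curves $B_i$, joined in a cycle by $(-1)$-curves. A blown-up fiber $\II$ contains one of them, and a fiber $\III$ contains two, joined by a $(-1)$-curve. A blown-up fiber $\IV$ contains four: the three original components, each joined to the fourth.

For the surfaces of Table \ref{old} the cone $\cC$ is rational polyhedral. We need the following about their dual graphs $\Gamma$ of simple roots \cite[\S4]{K2}, \cite{K1}.
\begin{itemize}
\item No edge has multiplicity greater than $2$.
\item $\Gamma_{\rm II}$ has vertices $a_i,b_i,b_i',c_i$ $(i\in\ZZ/3)$ and simple edges. Both $a_i$ and $c_i$ are joined to $b_i$ and $b'_i$, and $c_i$ is joined to $a_{i+1}$.
\item $\Gamma_{\rm VII}$ has fifteen vertices forming the line graph of the Petersen graph, and five more, joined to one another by double edges. Each of the five is joined by double edges to the members of one triple of (c). The twenty roots generate $L$ \cite[Lemma 6.1]{K2}.
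\item The surface MII is the blow-up of $\PP^1\times\PP^1$ at its sixteen $\mathbf F_3$-points. The graph $\Gamma_{\rm MII}$ consists of the sixteen $(-1)$-roots $v_{ij}$ and the classes $v_\tau$ $(\tau\in S_4)$ of the $(1,1)$-curves through the graphs of the permutations. Here $v_\tau\cdot v_{ij}$ is $2$ if $\tau(i)=j$ and $0$ otherwise, and $v_\tau\cdot v_{\tau'}=2-\#\{i:\tau(i)=\tau'(i)\}$.
\end{itemize}

Finally, for a $K3$ surface $X$ with $p\ne2$, the homomorphism from $\Aut(X)$ to the group of isometries of $\NS(X)$ preserving the nef cone has finite kernel and image of finite index \cite[Theorem 6.1]{LM}.

\section{Coble surfaces of $K3$ type and Coble--Mukai lattices}\label{sec3}

Let $S,D,Y$ be as in the introduction. The equality $h^1(\mathcal O_D)=h^0(-K_S)$ explains the shape of $D$ \cite[Lemma 1.4]{DZ}. It also shows that (a), (b), (c) give Coble surfaces whenever $D$ is a forest. A component of $D$ meeting $v$ others has self-intersection $v-4$.

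A genus one fibration on $S$ contains $D$ in its fibers, so it is also a fibration on $Y$. A subgroup of finite index in its Mordell--Weil group preserves all fiber components, and hence acts on $S$. So \emph{if $S$ has a non-extremal fibration, then $\Aut(S)$ is infinite.}

\begin{proposition}\label{big}
In case {\rm(1)} of Theorem {\rm\ref{main}}, $\Aut(S)$ is finite.
\end{proposition}
\begin{proof}
There is a component $D_0$ with three neighbors $D_1,D_2,D_3$ such that a fifth component meets one of these four. The divisor $3D_0+D_1+D_2+D_3$ is nef and meets the fifth component, so $-K_S$ is big. The group $\Aut(S)$ fixes the positive part of the Zariski decomposition of $-K_S$. Hence it acts on $\Pic(S)$ through a finite group, and the kernel is a linear algebraic group. It remains to exclude a non-trivial action of $G=\mathbf G_a$ or $\mathbf G_m$.

Since $G$ cannot act on $Y$, it moves a component of $D$, and this component has at least four neighbors. The neighbors of a component are pairwise disjoint.

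Suppose that some component $D_0$ has at least five neighbors. Then $D_0^2>0$, and $|D_0|$ maps $S$ birationally onto a surface of minimal degree. Let $S'$ be its minimal resolution, which is $\PP^2$ or a Hirzebruch surface. The neighbors of $D_0$ map to distinct lines, and the other components of $D-D_0$ have degree $0$. On a Hirzebruch surface the image of $D-D_0$ has degree $3$ on the ruling, whereas a scroll other than the smooth quadric has at most one horizontal curve of degree $\le1$, a section. So the neighbors become either $3+3$ lines on $\PP^1\times\PP^1$ or five lines in $\PP^2$. In the second case no four are concurrent, because $D$ is reduced, so four of them are in general position. The intersection points of the lines are blown up, hence fixed by $G$. Thus $G$ acts trivially.

Now suppose that no component has five neighbors, and let $D_0$ be moved by $G$. Then $|D_0|$ is a conic bundle with the four neighbors as sections. If one of them, $D_1$, has square $0$, then $|D_0|$ and $|D_1|$ give a birational morphism to $\PP^1\times\PP^1$. The other neighbors of $D_0$ and $D_1$ become $3+3$ lines, and we conclude as before.

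Otherwise the four sections are negative curves, so they are $G$-invariant. The point under $D_0$ has an open orbit in the base, whose complement has at most two points. Over this orbit the sections have constant cross-ratio. The only vertical component of $D$ there is $D_0$, since $D$ has no loops. Hence $X$ is birational to $z^2=g(t)\prod_{i=1}^4(x-c_i)$, where $g$ has odd order at no more than three points of $\PP^1$, and so at two. This surface is rational, a contradiction.
\end{proof}

\begin{proposition}\label{star}
Suppose that $D$ has a star and that case {\rm(1)} does not hold. Then either $S$ is as in case {\rm(2)} and $\Aut(S)$ is finite, or $S$ has a non-extremal fibration.
\end{proposition}
\begin{proof}
The three nodes of the star give $(-1)$-roots of type $\tilde A_2$ on $Y$. They define a fibration on $S$ in which the star comes from a fiber $\IV$. Suppose that it is extremal. By Propositions \ref{ext} and \ref{term}(2), this happens exactly in case (2). The fiber class is proportional to the positive part of $-K_S$, so it is fixed by $\Aut(S)$. Its orthogonal complement is spanned over $\QQ$ by fiber components, so $\Aut(S)$ acts on $\Pic(S)$ through a finite group. The kernel preserves the components of $D$, which are negative curves. It therefore lifts to $Y$ and is finite.
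\end{proof}

\emph{From now on $D$ is a disjoint union of $m$ chains.} Let $T$ be the set of $(-1)$-roots given by the exceptional curves of $Y\to S$, and put $\cF=\cC\cap T^\perp$. Since $D$ is negative definite, $\Aut(S)$ is the stabilizer of $T$ in $\Aut(Y)$. The fibrations on $S$ are those with $f\in\cF$.

The product of two $(-1)$-roots with curves $e,e'$ is $4e\cdot e'$ plus the number of curves $B_i$ that they share. So a set of $(-1)$-roots is negative definite exactly when its curves are disjoint and join the $B_i$ into chains. We call it a \emph{full chain} if there is only one chain. A $(-1)$-root has even product with every $(-2)$-curve.

Put $V=L/2L$, and write $\bar x$ for the class of $x\in L$. A $(-2)$-curve $C$ on $Y$ splits on $X$ as $C^++C^-$. Let $\Lambda\subset\NS(X)$ be spanned by the classes $\tilde B_i-\tilde B_j$ and $C^+-C^-$, with the intersection form divided by $2$. It is a negative definite root lattice, and we write its root system as $A_{n-1}+R$.

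\begin{proposition}\label{mod2}
We have $L\cong E_{10}$. There is a homomorphism $\gamma:\Lambda\to V$, compatible with the quadratic forms, such that $\pi^*\gamma(v)\equiv v \bmod 2\NS(X)$. It is injective on roots up to sign. If $\Delta$ is the image of the set of roots, then
\[
\Phi=\{\alpha\in L:\ \alpha^2=-2,\ \bar\alpha\in\Delta\}.
\]
\end{proposition}
\begin{proof}
Let $N$ be the set of $x\in\Pic(Y)+J$ with $x\cdot J\subset\ZZ$. Since $\Pic(Y)$ and $J$ are unimodular, the dual of $N$ is $\{x\in\Pic(Y):x\cdot J\subset\ZZ\}+J=N$. Hence $N=J\oplus L$, and $L$ is unimodular. If $x=u+\frac12\sum c_iB_i\in L$ with $u\in\Pic(Y)$, then $x^2=u^2+\sum c_i^2$ and $u\cdot K_Y=-\sum c_i$. So $L$ is even.

The $\sigma$-invariant part of $\NS(X)$ is $\pi^*(\Pic(Y)+J)$. Hence $\pi^*L$ is primitive, and $V$ embeds in $\NS(X)/2\NS(X)$. Modulo $2$ we have $\pi^*C\equiv C^+-C^-$, and a $(-1)$-root joining $B_i$ and $B_j$ pulls back to $\tilde B_i-\tilde B_j$. The $(-1)$-roots connect all the $B_i$, as one sees from the fibers and sections of any fibration. This defines $\gamma$. It preserves $q$ and the products on the generators, hence everywhere. The simple roots of $Y$ correspond to a generating set of roots of $\Lambda$, and such a set generates the Weyl group. So $\Phi$ reduces onto $\Delta$.

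By Riemann--Roch, the only $(-2)$-classes on $X$ orthogonal to $\pi^*L$ are the $\pm\tilde B_i$. If $v\ne\pm v'$ are roots of $\Lambda$ with the same image, then both classes $(v\pm v')/2$ have square $-2$. Then one of $v,v'$ is $\pm(\tilde B_i+\tilde B_j)$, which is not in $\Lambda$.

Finally, let $\alpha\in L$ be a root with $\bar\alpha=\gamma(v)$, where $v$ is a root. Then $(\pi^*\alpha+v)/2$ is a $(-2)$-class, so it is effective up to sign. Thus $\alpha$ has constant sign on $\cC$. So $\cC$ is also a chamber for the root system on the right-hand side, and that system equals $\Phi$.
\end{proof}

The same argument shows that the root lattice in the $R$-invariant of \cite{K2} is $D_n+R$, where $D_n$ is spanned by the $\tilde B_i\pm\tilde B_j$. This gives the last row of Table \ref{old}.

We identify $\Delta$ with the root system $A_{n-1}+R$ modulo sign. Put $\delta_{ij}=\gamma(\tilde B_i-\tilde B_j)$, and let $V_1$ be the span of these vectors. For odd $n$ the space $V_1$ is non-degenerate. For even $n$ its radical is spanned by
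\[
w=\delta_{12}+\delta_{34}+\dots+\delta_{n-1,n},\qquad q(w)=n/2 \bmod 2 .
\]
The vector $w$ is orthogonal to $\Delta$, and it is non-zero unless $n=8$.

For a non-zero singular $\xi\in V$ put $\Delta_\xi=\Delta\cap\xi^\perp$. Its image $\bar\Delta_\xi$ in $\xi^\perp/\xi\cong E_8/2E_8$ is a root subsystem of $E_8$, of rank at most that of $\Delta_\xi$. We call a component of $\bar\Delta_\xi$ \emph{doubled} if its elements have two preimages. Up to $W$, every such $\xi$ is the class $\bar f$ of a fibration on $Y$.

\begin{lemma}\label{fibers}
Let $\xi=\bar f$ be the class of a fibration. Then $\bar\Delta_\xi$ is the root system of the reducible fibers, so the fibration is extremal exactly when $\bar\Delta_\xi$ has rank $8$. The doubled components correspond to the multiple fiber and the blown-up fibers $\III$, $\IV$. A doubled component $A_{j-1}$ has preimage $D_j$. The curves $B_i,B_j$ lie in the same fiber if and only if $\xi\cdot\delta_{ij}=0$.
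\end{lemma}
\begin{proof}
Each element of $\Delta_\xi$ is the class of a root in $f^\perp\cong\ZZ f\oplus E_8$. So $\Delta_\xi$ is the reduction of $\Phi\cap f^\perp$, which is the affine root system generated by the simple roots orthogonal to $f$. Now apply Proposition \ref{term}(3). The $B_i$ in one fiber are connected by $(-1)$-roots orthogonal to $f$. If two fibers are blown up, a section gives a $(-1)$-root that joins them and has product $1$ with $f$.
\end{proof}

\begin{lemma}\label{finite}
{\rm(1)} If $\cF$ lies in a rational polyhedral subcone of the closed positive cone, then $\Aut(S)$ is finite.

{\rm(2)} The image of $\Aut(S)$ has finite index in the group of isometries of $L$ preserving $\cC$ and $T$.
\end{lemma}
\begin{proof}
(1) Let $x_i\in L$ generate the subcone. If $h=\sum c_ix_i\in L$ with $c_i\geq0$ and $h^2>0$, then $h^2=\sum c_i\,h\cdot x_i\ge\sum c_i$. So a class of positive square in $\cF\cap L$ has a finite orbit, and its stabilizer is finite.

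(2) An isometry that is trivial on $V$ extends to $\NS(X)$ by the identity on $(\pi^*L)^\perp$, and the extension commutes with $\sigma$. For $h$ in the interior of $\cC$ and large $k$, the class $k\pi^*h-\sum\tilde B_i$ is ample. So the extension preserves the ample cone if the isometry preserves $\cC$. By \cite{LM}, a subgroup of finite index is induced by automorphisms of $X$. The conjugates of $\sigma$ under these automorphisms all act in the same way on $\NS(X)$, so they are finite in number. Hence a further subgroup of finite index commutes with $\sigma$ and descends to $Y$.
\end{proof}

\begin{lemma}\label{move}
Suppose that $T$ is a maximal negative definite set of $(-1)$-roots. Then every $x\in L\cap T^\perp$ in the closed positive cone is moved into $\cF$ by reflections in $(-2)$-curves orthogonal to $T$.
\end{lemma}
\begin{proof}
Fix $h\in L$ in the relative interior of $\cF$. If $\alpha\cdot x<0$ for a simple root $\alpha$, then the mirror of $\alpha$ meets the segment from $h$ to $x$ at a point of positive square. So $T\cup\{\alpha\}$ is negative definite. By maximality $\alpha$ is a $(-2)$-curve. Its products with $T$ are even, hence zero. The reflection in $\alpha$ lowers $h\cdot x$, and we conclude by induction.
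\end{proof}

\begin{lemma}\label{extend}
If $n\le9$, then $T$ is contained in a full chain.
\end{lemma}
\begin{proof}
Suppose that $T$ is maximal and $m\ge2$. The lattice spanned by $T$ embeds in $A_8\subset E_8$, so $T^\perp$ is isotropic by Witt's theorem over $\QQ$. Lemma \ref{move} then gives a fibration on $S$. By maximality, a blown-up fiber contains only one chain, unless it has type $\IV$ and contains two chains, of lengths $3$ and $1$.

If the index is $2$, it follows that $n=4$, that $T$ has type $A_2$, and that $\bar f=w$. But $T^\perp\cong U\oplus E_6$ also has primitive isotropic vectors in other classes, and $W$ fixes $w$. So we may assume that the index is $1$.

In each blown-up fiber, the ends of the chains include two simple components whose difference generates the component group. (They coincide if this group is trivial.) Let $\Sigma=A_{a-1}+A_{b-1}\subset E_8$ be the root lattice of the two fibers, so that $a+b\le9$. The cokernel of the map from the Mordell--Weil group to $\Sigma^*/\Sigma$ is dual to the torsion of $E_8/\Sigma$. The square of its order divides $ab$, and there is no even unimodular definite lattice of rank $4$ or $6$. So the order is at most $3$, and it is $3$ only for $\Sigma=A_5+A_2$. In that case both summands are primitive, so each of the two component groups maps onto the cokernel. In all cases the pairs of ends represent every element of the cokernel. Hence some section meets an end in each fiber. Its root can be added to $T$, a contradiction.
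\end{proof}

\begin{lemma}\label{realize}
Let $n\le7$ and $m\le2$. If $\xi\in V\setminus V_1$ is singular and orthogonal to $T$, then some conjugate of $\xi$ under the Weyl group $W(R)$ is the class of a fibration on $S$.
\end{lemma}
\begin{proof}
Take a full chain $T'\supset T$, and write $L=U\oplus E_8$ with $T'\subset E_8$. Let $u,u'$ be the standard basis of $U$. Since $T'$ spans a primitive sublattice, the $E_8$-part of $\xi$ has a lift $y\in E_8\cap T^\perp$. We look for a lift $f=au+bu'+y$ of $\xi$ with $2ab=-y^2$. If the $U$-part of $\xi$ is non-zero, we can take $a=1$ or $b=1$. Otherwise $\bar y\notin V_1$, so $y\cdot k$ is odd for some $k\in E_8\cap T'^\perp$. Replacing $y$ by $y+2k$ if necessary, we get $8\mid y^2$, and we take $a=2$. In both cases $f\in T^\perp$ is primitive and isotropic.

If $m=1$, apply Lemma \ref{move}. Let $m=2$. The mirrors of $\Phi$ cut the positive cone of $T^\perp$ into regions. One of them is $\cF$, and $f$ lies in the closure of some region. Let $G$ be the group of isometries that preserve this positive cone and act on $V$ through $W(R)$. It suffices to show that each neighbor of $\cF$ is a $G$-translate of $\cF$.

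For a wall given by a $(-2)$-curve, use its reflection. Any other wall is the face of a full chain $T''\supset T$. Write $L=U\oplus E_8$ with $T''\subset E_8$, and consider $1_U\oplus(-1_{E_8})$, which is trivial on $V$. By Lemma \ref{move} for $T''$, we can compose it with reflections fixing $T''$ so that it preserves the wall. The resulting element of $G$ acts as $-1$ on $T''$, so it exchanges the two sides of the wall.
\end{proof}

Finally we explain how Table \ref{old} will be used.

\begin{lemma}\label{polytope}
Let $\Lambda^+$ be the root lattice $A_{n-1}+R$ of a surface in Table {\rm\ref{old}}. Let $\Lambda^+\to V$ preserve the quadratic forms and be injective on roots up to sign. Let $\Delta^+$ be the image of the roots, and $\Phi^+$ the set of roots of $L$ with class in $\Delta^+$. Then the chambers of $\Phi^+$ are isometric to the cone $\cC$ of that surface.
\end{lemma}
\begin{proof}
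The kernel of $\Lambda^+/2\Lambda^+\to V$ consists of singular vectors of the radical. In each case the quotient by the radical has dimension at least $8$. So the image of the radical has dimension at most $1$, and it is zero if the quotient has dimension $10$. Hence the kernel is the whole space of singular vectors of the radical, except for $D_9$. For $D_9$ the radical is spanned by a sum of two orthogonal roots, so the kernel is zero. Thus the kernel depends only on $\Lambda^+$. Now use Witt's theorem and the surjectivity of ${\rm O}(L)\to{\rm O}(V)$.
\end{proof}

Suppose that $T\subset\Phi^+$, and that the only roots of $\Phi^+$ in $\QQ T$ are those generated by $T$. The latter holds if $T$ spans a primitive sublattice. It also holds if $T$ reduces into a component of $\Delta^+$ of type $A$, because such a system has no two nested subsystems of equal rank.

The mirrors of $\Phi^+$ then cut the positive cone of $T^\perp$ into rational polyhedral cones, which we call \emph{cells}. Each cell is a face of a unique chamber $\Pi$ of $\Phi^+$ that has $T$ among its simple roots. The walls of the cell correspond to the simple roots $\alpha$ of $\Pi$ for which $T\cup\{\alpha\}$ is negative definite. If $\Delta\subset\Delta^+$, then $\cF$ is a union of cells, and their chambers lie in $\cC$.

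\section{Examples}\label{sec4}

\begin{proposition}\label{examples}
Suppose that $m=1$, and that $n=3$ and $R\supset E_7$, or $n=4$ and $R\supset D_6$, or $n=6$ and $R\supset A_4+A_1$. Then $\Aut(S)$ is finite. Such surfaces exist for $n=3,4$ in every characteristic $p\neq2$, and for $n=6$ if $p=5$.
\end{proposition}
\begin{proof}
Let $\Delta^-\subset\Delta$ consist of $A_{n-1}$ and the given subsystem of $R$, and let $\Phi^-\subset\Phi$ be the corresponding set of roots. We embed $\Delta^-$ in a system $\Delta^+$ by Witt's theorem. We then show that each cell, or its union with one neighbor, is bounded by mirrors of $\Phi^-$. Lemma \ref{finite}(1) gives the finiteness.

{\bf The case $n=3$.} The space $V_1^\perp$ has dimension $8$ and contains $\gamma(E_7)$ as a hyperplane. The radical of $\gamma(E_7)$ is spanned by a non-singular vector $\delta$. The set $\Delta^+=\Delta^-\cup\{\delta\}$ has type V.

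Suppose that a cell has two walls given by roots $\alpha,\alpha'$ of class $\delta$. Then $\alpha\cdot\alpha'=2$. So $\{\alpha,\alpha'\}$ is a component $\tilde A_1$ of the diagram of an isotropic vector $f\in T^\perp$, and all roots of this component have class $\delta$. The class $\bar f$ is orthogonal to $V_1$ and $\delta$, so it lies in $\gamma(E_7)$. Each of the $63$ non-zero singular vectors of $\gamma(E_7)$ is a sum of two orthogonal roots. Hence $\Delta^-\cap\bar f^\perp=A_2+D_6+A_1$, with image $A_2+A_5+A_1$ of rank $8$. This leaves no room for another component, a contradiction.

So at most one wall is not on a mirror of $\Phi^-$. The reflection in that wall preserves $\Phi^-$, which proves the claim.

{\bf The case $n=4$.} The space $V_1^\perp$ has dimension $7$ and radical $\langle w\rangle$. In standard coordinates on $D_6$, the only non-zero singular vector in the radical of $D_6/2D_6$ is $2\epsilon_1$. It is a sum of two orthogonal roots, so $\gamma(2\epsilon_1)\ne0$. Thus $\gamma(D_6)$ is a degenerate hyperplane of $V_1^\perp$. It therefore contains $w$, and
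\begin{equation}\label{w4}
w=\gamma(2\epsilon_1).
\end{equation}
So $\Delta^-$ embeds as $D_3+D_6$ in a system $\Delta^+=D_9$ of type II.

The sum of the two outer roots of $T$ has class $w$, which is orthogonal to $\Delta^+$. So these two roots have the same neighbors in $\Gamma_{\rm II}$, and $T=\{b_1,a_1,b_1'\}$ up to symmetry. The walls given by roots orthogonal to $T$ have their classes in $D_6$. The only other wall is given by $c_0$, and $T\cup\{c_0\}$ has type $D_4$. A change of two signs in $W(D_4)$ acts on $T^\perp$ as the reflection in this wall, and it preserves $D_3+D_6$.

{\bf The case $n=6$.} The space $V_1^\perp$ has dimension $5$, so it equals $\gamma(A_4)\oplus\langle w\rangle$. Hence the root of $A_1$ has class $w$, and $\Delta^-=(A_5+A_1)+A_4$ embeds in a system $\Delta^+=E_6+A_4$ of type VI. A wall given by a root with class in $A_4$ is on a mirror of $\Phi^-$. If the class of $\alpha$ is in $E_6$, then $T\cup\{\alpha\}$ has type $A_5+A_1$ or $E_6$. This system contains a root orthogonal to $T$. That root has class $w$ and defines the same wall.

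{\bf Existence.} We construct $Y$ from a Jacobian fibration, and take a full chain by Lemma \ref{extend}. For $n=3$, blow up the fibers $\I_2,\I_1$ of the surface with fibers $\III^*,\I_2,\I_1$. For $n=4$, blow up the two fibers $\I_2$ of the surface with fibers $\I_2^*,\I_2,\I_2$. For $n=6$ and $p=5$, the surface
\[
y^2=x^3+t^3x+t^2
\]
has discriminant proportional to $t^4(t+3)^5$ and fibers $\IV,\I_5,\III$. Blow up $\IV$ and $\III$. In each case the $(-2)$-curves in the fibers give the required subsystem of $R$.
\end{proof}

\section{Possible root systems}\label{sec5}

\begin{proposition}\label{small}
Suppose that every genus one fibration on $S$ is extremal, and that $n\le7$, or $n=8$ and $w\ne0$. Then either $Y$ is in Table {\rm\ref{old}}, or $m=1$ and $(n,R)$ is $(3,E_7)$, $(4,D_6)$ or $(6,A_4+A_1)$. In the last case $p=5$.
\end{proposition}
\begin{proof}
Take a full chain $T'\supset T$. If $n=8$ and $w\neq0$, then $T'$ spans a primitive sublattice, and $T'^\perp\cong U\oplus\langle-8\rangle$. By Lemma \ref{move}, an isotropic vector of $U$ gives a fibration whose only reducible fiber is $\I_8$. This is not extremal, so $n\le7$.

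A fibration orthogonal to $T'$ has index $2$, and its blown-up fiber has type $\I_n$ if $n\ge3$. Such a fibration exists, so Proposition \ref{ext} shows that $n\ne7$ and that $R$ has rank at least $9-n$.

Assume for the moment that $n\ne2$. Let $r,r'\in R$ be orthogonal, and put $\xi=\gamma(r+r')$. If $n=4$, assume that $\xi\ne w$. Then Lemma \ref{realize} applies to $T'$ and $\xi$. The roots $r,r'$ have the same image in $\bar\Delta_\xi$, so they belong to the multiple fiber. By Lemma \ref{fibers}, $\Delta_\xi=A_{n-1}+D_j+R'$ with $r,r'\in D_j$, and
\begin{equation}\label{test}
A_{n-1}+A_{j-1}+R'\quad\text{is in the list of Proposition \ref{ext}.}
\end{equation}
If $r,r'$ lie in different components of $R$, we call the pair \emph{mixed}. Then $j=2$, and $R'$ consists of the roots orthogonal to both. If they lie in one component $K$, write $R=K+K'$. Then $R'=K_0+K'$, where $(j,K_0)$ is as follows; both entries for $D_l$ occur.
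\[
\begin{array}{c|ccccc}
K & A_l\ (l\ge3) & D_l\ (l\geq 4) & E_6 & E_7 & E_8\\ \hline
(j,K_0) & (3,A_{l-4}) & (l,0),\ (4,D_{l-4}) & (5,0) & (6,A_1) & (8,0)
\end{array}
\]

{\bf The case $n=1$.} If all components had rank at most $2$, a mixed pair would violate \eqref{test}. Applying \eqref{test} to a component of maximal rank leaves
\[
E_8+A_1,\quad D_9,\quad E_6+A_4,\quad A_9+A_1
\]
and
\[
E_7+A_2,\quad D_4+A_3+2A_1,\quad 2A_5,\quad A_6+2A_2,\quad A_4+3A_2,\quad A_3+3A_2 .
\]
In the second row, a mixed pair from the two largest components gives $R'$ of rank at most $6$, contrary to \eqref{test}. For the first row, $\cC$ is polyhedral by Lemma \ref{polytope}. So $\Aut(Y)$ is finite, and $Y$ is in Table \ref{old}.

{\bf The case $n=2$.} For $r\in R$ take $\xi=\delta_{12}+\gamma(r)$. The blown-up fiber is doubled, so it has type $\III$. By Proposition \ref{ext} and Lemma \ref{fibers}, the system $r^\perp\subset R$ is one of
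\[
E_7,\quad A_5+A_2,\quad D_6+A_2,\quad A_5+A_3 .
\]
If $R$ is irreducible, this gives $R=E_8$. Otherwise each component of $R$ is a component of one of these four systems. Since $r^\perp$ never has a component $A_1$, the components $D_6$ and $A_3$ do not occur. So $R$ has a component $E_7$ or $A_5$. Taking $r$ in it gives $R=E_7+A_2$ or $R=2A_5$. Again $Y$ is in Table \ref{old}.

{\bf The case $n=3$.} Here $(j,R')$ is $(6,A_1)$, $(2,A_5)$ or $(3,2A_2)$. If $R$ is irreducible, then $R=E_7$. Otherwise a mixed pair shows that some component has rank at least $5$. The table then forces $R=A_6+A_2$. For this system a mixed pair gives $R'=A_4$, a contradiction.

{\bf The case $n=4$.} For $\xi\ne w$, the pair $(j,R')$ is $(4,2A_1)$ or $(2,A_3+A_1)$. Since $w\perp\Delta$, the equality $\xi=w$ is possible only if $r,r'$ span two components $A_1$, or if $r+r'=2\epsilon_1$ in a component $D_l$, $l\ge3$. For $D_4$ the three classes of such sums are distinct.

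So a component of rank at least $4$ contains a pair with $\xi\ne w$. This gives $R=D_6$, $D_5+2A_1$ or $D_4+2A_1$. In the last two cases a mixed pair gives $R'=A_3+2A_1$ or $4A_1$, which is impossible.

Suppose that all components have rank at most $3$. Since $R$ has rank at least $5$, there is a mixed pair with $\xi\ne w$. Hence $R=A_3+K'$. Mixed pairs with $r\in A_3$ show that, for every $r'\in K'$, the roots of $K'$ orthogonal to $r'$ form $A_3$. Then $K'$ has a component $A_3$, and a root $r'$ in it gives a contradiction. Thus $R=D_6$.

{\bf The case $n=5$.} Here $(j,R')=(5,0)$ for every pair. So $R=E_6$, and $Y$ is in Table \ref{old}.

{\bf The case $n=6$.} Here $(j,R')$ is $(3,A_1)$ or $(2,A_2)$. If all components have rank at most $2$, then $R=3A_2$. This is impossible, because $\dim V_1^\perp=5$. Otherwise $R$ is $A_5$, $A_4+A_1$ or $A_3+A_1$, and a mixed pair excludes the last one.

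Consider the fibration on $Y$ with class $\xi=\delta_{12}+\delta_{34}$, after renumbering the $B_i$. It has index $1$, and the fiber containing $B_1,\dots,B_4$ has type $\IV$. If $R=A_5$, then $\bar\Delta_\xi=A_2+A_1+A_5$, contrary to Proposition \ref{ext}. So $R=A_4+A_1$.

The root of $A_1$ has class $w=\delta_{56}+\xi$, so the fiber containing $B_5,B_6$ has type $\III$. Thus the fibration has fibers $\IV,\III,\I_5$, whose Euler numbers add up to $12$. A fiber $\IV$ is wildly ramified in characteristic $3$, so $p\ne3$. The $j$-map has degree $5$ and a single pole. It has at most two points over $0$ and at most three over $1728$. By the Hurwitz formula it is inseparable, so $p=5$.

{\bf The number of chains.} It remains to show that $m=1$ if $n=3,4,6$. Otherwise we may enlarge $T$ so that $m=2$. By Lemma \ref{realize}, it suffices to find a singular $\xi\notin V_1$, orthogonal to $T$, such that $\bar\Delta_\xi$ has rank at most $7$.

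If one chain consists of $B_1$ and $B_2$, take $\xi=\delta_{12}+\gamma(r)$ with $r$ in the largest component of $R$. Then $\bar\Delta_\xi$ is the image of $A_1+A_{n-3}+r^\perp$. Here $r^\perp$ is $D_6$, $D_4+A_1$ or $A_2+A_1$, so the rank is at most $7$.

Otherwise $n=4$ or $6$, and both chains have odd length. Take $\xi$ orthogonal to $T$ but not to the remaining root of $T'$. Then $\xi\cdot w=1$, so $\xi\notin V_1$. If $n=4$, one of $\xi$ and $\xi+w$ is singular, and by \eqref{w4} it gives $\Delta_\xi=A_2+A_5$. If $n=6$, we can choose the component of $\xi$ in $\gamma(A_4)$ to be non-zero and so that $q(\xi)=0$. Then $\Delta_\xi$ has rank at most $4+3$.
\end{proof}

\section{Eight, nine and ten components}\label{sec6}

We use the following observation repeatedly. Let $\Delta\subset\Delta^+$, and let $\Pi$ be the chamber of a cell of $\cF$. A connected extended Dynkin subdiagram of $\Pi$ whose null vector is orthogonal to $T$ defines a fibration on $S$. This fibration is not extremal if the roots of $\Phi$ in the corresponding affine root system have smaller rank than that system.

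\begin{proposition}\label{eight}
Let $n=8$ and $w=0$. If $Y$ has type {\rm MII}, or if $S$ is No.\ $4$ or $5$, then $\Aut(S)$ is finite. Otherwise $S$ has a non-extremal fibration.
\end{proposition}
\begin{proof}
The space $V_1$ is non-degenerate of dimension $6$, as it is for the surface MII. By Witt's theorem, $V_1^\perp$ has six non-singular vectors, which form $2A_2$. Adding them to the $\delta_{ij}$ gives a system $\Delta^+\supset\Delta$ of type MII.

Choose a cell of $\cF$ and its chamber $\Pi$. The sixteen roots $v_{ij}$ belong to $\Phi$, so they are $(-1)$-roots. Their curves are disjoint and join the $B_i$ in a complete bipartite graph. Contracting them gives $\PP^1\times\PP^1$ with $4+4$ lines. So $S$ is the blow-up at a subset $\Omega$ of a grid $Z\times Z'$, and $T$ is the complement of $\Omega$. Conversely, every such model comes from a chamber. Indeed, its Picard lattice is identified with that of MII, and the class $\sum v_{ij}$ is nef and has positive product with all forty roots.

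Let $N$ be the set of bijections $Z\to Z'$ that are induced by projectivities. Then $v_\tau\in\Phi$ if and only if $\tau\in N$. The set $N$ is empty or a coset of the stabilizer of $Z$, so $|N|\in\{0,4,8,12,24\}$. By the intersection numbers, the class $\bar v_\tau$ depends only on the coset of $\tau$ modulo the Klein four-group. The three cosets of one parity give the roots of one $A_2$.

Call $\tau$ \emph{free} if its graph lies in $\Omega$. The walls of the cell that are interior to $\cF$ are given by the free $\tau\notin N$. By the observation above, $S$ has a non-extremal fibration in each of the following situations.
\begin{itemize}
\item[(i)] Two free bijections outside $N$ have disjoint graphs.
\item[(ii)] There are free bijections in all three cosets of one parity, and they are not all in $N$.
\end{itemize}

If $|N|=24$, then $\cC=\Pi$ and $Y$ has type MII. If $|N|=12$, then $p\ne3$, and we may take $Z=Z'$ equianharmonic, with $N$ the set of even permutations. If neither (i) nor (ii) holds, then $S$ is No.\ 5. For No.\ 5, the reflections in the free odd permutations preserve $\Phi$ and generate a group of order at most $6$. So $\cF$ consists of at most six cells.

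Now let $|N|\le8$. Then $N$ contains at most one coset of each parity. Suppose that $\tau\in N$ and $\tau'$ are free and lie in different cosets of the same parity. Crossing the wall of $\tau'$ replaces $\bar v_\tau$ by the third root of its $A_2$. This gives another model of $S$ with the same $\Omega$, in which $\tau\notin N$ and nothing changes for the other parity.

Every disjoint union of paths in the bipartite graph $K_{4,4}$ lies in a Hamiltonian cycle. So we may assume that $T$ is obtained from the cycle $\{(i,i),(i+1,i):i\in\ZZ/4\}$ by omitting $m$ points, one of which is $(1,4)$. Write a bijection as $\tau(1)\tau(2)\tau(3)\tau(4)$. The bijections $3412$ and $2341$ are free, disjoint and of opposite parity. The bijection $4312$ is also free, so we may assume that $2341\notin N$. There are three ways to omit a second point.
\begin{itemize}
\item If some $(i,i)$ is omitted, then by symmetry we may also assume that $3412\notin N$. So (i) holds.
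\item If $(4,3)$ is omitted, then (ii) holds for $2341$, $4312$, $2413$. The case of $(2,1)$ is symmetric.
\item If $(3,2)$ is omitted, then $4312$ and $3421$ are free and disjoint. We can arrange that their coset is not in $N$, so (i) holds.
\end{itemize}
Hence $S$ has a non-extremal fibration unless $m=1$ and $3412\in N$. Since $3412$ lies in the Klein group, this is No.\ 4.

Conversely, the cell of No.\ 4 has only the walls $3412$, $2341$ and $4312$. The reflections in the last two generate a group of order $6$ that fixes $\bar v_{3412}$. So $\cF$ is contained in a union of six cells.
\end{proof}

For $n=9$ and $n=10$, Witt's theorem embeds the $\delta_{ij}$ in the component $A_9$ of a system $\Delta^+=A_9+A_1$ of type VII. Let $z$ be the root of $A_1$. It is the only non-singular vector of $V_1^\perp$, which is a hyperbolic plane for $n=9$ and a line for $n=10$. So $\Delta\subset\Delta^+$, and $R$ is $0$ or $A_1$.

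Regard the roots of $A_9$ as pairs of ten symbols. These are the $B_i$, together with one extra symbol if $n=9$. Fifteen simple roots of a chamber are then the edges of a Petersen graph on the symbols. The other five have class $z$.

\begin{proposition}\label{ten}
Let $n=10$. If $S$ is No.\ $8$, then $\Aut(S)$ is finite. Otherwise $S$ has a non-extremal fibration.
\end{proposition}
\begin{proof}
If $z\in\Delta$, then the class $\delta_{12}+\delta_{34}$ gives a fibration on $Y$ with system $A_5+A_2+A_1$ and a fiber $\IV$. This contradicts Proposition \ref{ext}, so $R=0$.

The fifteen edges of the chamber of a cell of $\cF$ are $(-1)$-roots with disjoint curves. Contracting these curves gives a surface with $K^2=5$. On it $-2K$ is a sum of ten $(-1)$-curves that span the Picard group over $\QQ$. So $-K$ is ample, and $S=P(\Omega)$.

The walls of the cell that are interior to $\cF$ are given by the triples contained in $\Omega$, and their reflections preserve $\Phi$. If there is at most one, then $\cF$ consists of at most two cells. Two of them form a diagram $\tilde A_1$ with no root in $\Phi$, which gives a non-extremal fibration.
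\end{proof}

\begin{proposition}\label{nine}
Let $n=9$. Then $S$ arises from construction {\rm(a)}. If $S$ is No.\ $6$ or $7$, then $\Aut(S)$ is finite. If $S$ is one of the surfaces described in Theorem {\rm\ref{crit}}, then $\Aut(S)$ is infinite and all fibrations on $S$ are extremal. Otherwise $S$ has a non-extremal fibration.
\end{proposition}
\begin{proof}
By Lemmas \ref{extend} and \ref{move}, $T$ lies in a blown-up fiber $\I_9$ of a Halphen surface $H$ of index $2$. So $S$ arises from (a), and $H$ is special exactly when $R=A_1$. If $m=1$, then $T^\perp$ is isotropic of rank $2$, so $\Aut(S)$ is finite. Assume from now on that $m\ge2$.

{\bf The initial position.} The nine roots of the fiber generate a maximal affine root system of $\Phi^+$, because the class of the fibration is orthogonal neither to $z$ nor to a pair containing the extra symbol. So they are simple roots of a chamber $\Pi\subset\cC$. They form a $9$-cycle in its Petersen graph. Name the vertices $0,\dots,8,*$, so that the edges are
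\[
\{i,i+1\}\ (i\in\ZZ/9),\qquad *0,\ *3,\ *6,\qquad 15,\ 48,\ 72 .
\]
Two of the five triples are $\{*0,45,72\}$ and $\{*6,12,48\}$.

We check that this is the numbering of the introduction. Since $A_8$ has index $3$ in $K_H^\perp/K_H\cong E_8$, any cyclic numbering satisfies $\sum i\Theta_i\equiv cK_H \bmod 3$ for some $c$. Shifting the numbering by one changes $c$ by a unit. So a numbering with $c=0$ exists, and it is unique up to $i\mapsto\pm i+3k$. The condition $c=0$ can be read in $L$, because $\Theta_i$ projects to half the sum of the two roots at $i$. Hence the set $\{\Theta_0,\Theta_3,\Theta_6\}$ is invariant under the symmetries of $\Pi$ that preserve the $9$-cycle. The only invariant set of three vertices of the cycle is the set of neighbors of $*$.

{\bf Moves.} Each cell of $\cF$ determines a \emph{position}. It consists of the chains of $D$, drawn on the Petersen graph, and the \emph{vacant} vertex, which carries the extra symbol. The walls of the cell that are interior to $\cF$ are of two kinds.

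The first kind occurs only if $R=0$. It is given by a triple disjoint from $T$, and crossing it does not change the position.

The second kind is given by an edge joining the vacant vertex $x_0$ to an end $x_1$ of a chain $[x_1\dots x_d]$. The chamber on the other side is the image of $\Pi$ under the cyclic permutation in the Weyl group $W(A_d)$ of the path $x_0x_1\dots x_d$. In the new position the chain has slid to $[x_0\dots x_{d-1}]$, and $x_d$ is vacant. We call this a \emph{move}.

Suppose that $R=A_1$. In a finite subsystem of $\Phi^+$, the roots of $\Phi$ have corank at most one. So the interior walls do not meet in the interior of $\cF$. Since $\cF$ is convex, the adjacency graph of its cells is a tree. It is thus the universal cover of the graph of positions that can be reached by moves.

Now let $R$ be arbitrary. Consider a cycle of the Petersen graph such that each chain is contained in it or disjoint from it. It defines a fibration on $S$. If the cycle passes through the vacant vertex, the fibration is not extremal, since the roots involving the extra symbol are lost. If $R=0$, then a cycle of length $6$ or $8$ avoiding the vacant vertex also gives a non-extremal fibration. Indeed, the index is then $1$, and the reducible fibers have rank at most $n-2=7$.

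{\bf Two chains.} Up to symmetry there are eight ways to cut the $9$-cycle into two arcs. For seven of them the following moves produce such a cycle.
\[
\begin{array}{c|l|l|l}
\text{arc} & \text{moves} & \text{cycle} & \text{non-extremal}\\ \hline
{[0]} & [0]\to[*] & 012345678 & \text{always}\\
{[12]} & \text{none} & {*}3456780 & \text{always}\\
{[0123]} & \text{none} & {*}0123 & \text{always}\\
{[2345]} & [67801]\to[{*}6780] & 12345 & \text{always}\\
{[2]} & [34567801]\to[{*}3456780] & {*}3456780 & \text{if }R=0\\
{[234]} & \text{none} & 567801 & \text{if }R=0\\
{[012]} & [012]\to[{*}01],\ [345678]\to[234567] & 234567 & \text{if }R=0
\end{array}
\]
The eighth is $[34]$. A non-extremal fibration for two arcs is also a fibration for every subdivision of these arcs.

{\bf The case $R=0$.} Among three nodes of the cycle, some two are not at distance $2$. So the table gives a non-extremal fibration unless the arcs are $[34]$. For $[34]$, the positions that can be reached are
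\[
[34][5678012],\quad [{*}3][5678012],\quad [{*}3][4567801],\quad [23][4567801].
\]
A fibration of index $1$ would have a fiber $\I_7$. The Petersen graph has no $7$-cycle, so in some position the vacant vertex would be adjacent to both ends of the long chain. This does not happen. Hence every fibration on $S$ has a fiber $\I_9$ and is extremal.

The $9$-cycle contains two full chains that contain $T$. The chain $[567801234]$ is disjoint from the triple $\{*0,45,72\}$. The chain $[345678012]$ moves to $[{*}34567801]$, which is disjoint from $\{*6,12,48\}$. So each of the two is orthogonal to a root of class $z$ whose mirror meets the interior of $\cC$. The two mirrors are different, since no root of class $z$ is orthogonal to the whole $9$-cycle. The two reflections preserve $\cC$ and $T$. They generate an infinite group, because the product of the two roots is $\equiv2\bmod 4$. By Lemma \ref{finite}(2), $\Aut(S)$ is infinite.

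{\bf The case $R=A_1$.} Suppose that all fibrations on $S$ are extremal. Then any two of the blown-up nodes cut out an arc of type $[2]$, $[34]$, $[234]$ or $[012]$. In particular, no two are at distance $4$. For three nodes the lengths of the arcs are therefore $(1,1,7)$, $(1,2,6)$ or $(3,3,3)$. The first contains an arc of type $[0]$ or $[12]$. The other two leave
\[
[2][34],\quad [1][23],\quad [234][567],\quad [012][345].
\]
Adding a fourth node produces two nodes at distance $4$ or the lengths $(1,1,7)$. So $m\le3$.

The position $[234][567][801]$ admits no move. The positions that can be reached from $[2][34]$ form a path with ten vertices:
\begin{gather*}
[2][34][567801],\quad [2][{*}3][567801],\quad [2][{*}3][456780],\quad [1][{*}3][456780],\\
[1][23][456780],\quad [1][23][56780{*}],\quad [1][34][56780{*}],\quad [2][34][56780{*}],\\
[2][34][156780],\quad [2][{*}3][156780].
\end{gather*}
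The fifth of them is $[1][23]$. So $\cF$ is polyhedral in these three cases. The cones for $[2]$, $[34]$, $[234]$ and for $[123]$, which is equivalent to $[012]$, are faces of these cones. This proves the finiteness for No.\ 7.

Finally consider $[012][345][678]$. It admits three moves, and two successive moves lead to $[{*}01][234][678]$. This is a position of the same kind with respect to the $9$-cycle ${*}01234876$. So we can move forever without backtracking, and $\cF$ has infinitely many cells. Their chambers are $g\Pi$, with $g$ in the Weyl group of $\Phi^+$. Infinitely many of these $g$ have the same action on $V$ and the same set $g^{-1}T$. Their quotients $g'g^{-1}$ preserve $\cC$ and $T$. By Lemma \ref{finite}(2), $\Aut(S)$ is infinite.

A fibration of index $2$ on this surface has a fiber $\I_9$. One of index $1$ separates the $B_i$ into six and three. After renumbering, its class is $\xi=\delta_{12}+\delta_{34}+\delta_{56}+y$ with $y\in V_1^\perp$ non-singular. So $y=z$ and $\bar\Delta_\xi=A_5+A_2+A_1$. Hence all fibrations are extremal.
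\end{proof}

\section{Uniqueness}\label{sec7}

Let $m=1$, and let $(n,R)$ be $(3,E_7)$, $(4,D_6)$ or $(6,A_4+A_1)$. Choose orthogonal roots $r,r'$ in the largest component of $R$, with $\gamma(r+r')\neq w$ if $n=4$. In the notation of Section \ref{sec5}, $(j,R')$ is $(6,A_1)$, $(4,2A_1)$ or $(3,A_1)$, respectively. The corresponding fibration exhibits $S$ as No.\ 1, 2 or 3.

These descriptions determine $S$. The Jacobian of $H$ is unique by Proposition \ref{ext}. For No.\ 2 it is $y^2=x(x-1)(x-t^2)$, and $t\mapsto1/t$ exchanges its two fibers $\I_4$. By the theory of Ogg and Shafarevich \cite[Chapter 4]{CDL}, a torsor under a rational elliptic surface is determined by its local invariants. At a multiplicative fiber there is exactly one local invariant of order $2$. So $H$ is unique. Since $A_{n-1}$ is primitive in $E_8$, the Mordell--Weil group permutes the nodes of the fiber $\I_n$ transitively. So $S$ is unique. By Proposition \ref{small}, the examples of Proposition \ref{examples} are exactly these surfaces.

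Next let $n=9$ and $R=A_1$. The class $\delta_{12}+\delta_{34}+\delta_{56}+z$ shows that $Y$ is obtained by blowing up the fibers $\I_6$ and $\I_3$ of the Jacobian surface with system $A_5+A_2+A_1$. Conversely, that blow-up has $n=9$ and contains a $(-2)$-curve. So $Y$ exists and is unique. The stabilizer of $\Phi$ has finite index in ${\rm O}(L)$. By Lemma \ref{finite}(2), $Y$ therefore has finitely many fibrations up to automorphisms. Hence there are finitely many special surfaces $H$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{crit}]
If $D$ is not a union of chains, apply Propositions \ref{big} and \ref{star}. Suppose that it is. In case (3) the group $\Aut(S)\subset\Aut(Y)$ is finite. The surfaces of Table \ref{new} have finite automorphism group by Propositions \ref{examples}, \ref{eight}, \ref{ten} and \ref{nine}.

Now let $S$ be any other surface. By Proposition \ref{small}, the discussion above and Section \ref{sec6}, either $S$ has a non-extremal fibration, or it is one of the surfaces described in Theorem \ref{crit}. In both cases $\Aut(S)$ is infinite. By Proposition \ref{nine}, the latter surfaces have only extremal fibrations.
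\end{proof}

\begin{remark}\label{nonred}
Let $H$ be a Halphen surface of index $2$ with a smooth half-fiber, a fiber $\II^*$ and a fiber $\I_1$. Its automorphism group is finite. Blow up any positive number of general points on the component of multiplicity $6$. The result is a Coble surface whose anti-bicanonical divisor is non-reduced. The positive part of its anticanonical class is proportional to the fiber, so its automorphisms descend to $H$. Thus Coble surfaces with finite automorphism group have unbounded Picard number once the hypothesis of $K3$ type is dropped.
\end{remark}

\end{document}
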